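# Sharp asymptotics for the persistence probability of the planar voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a site of the planar voter model keeps its opinion up to time $t$ with probability $\exp(-(f+o(1))\log^2t)$. The constant $f$ is given by a variational problem and is the same for all symmetric finite-range kernels. We also find the constant for persistent large deviations of the occupation time. This confirms predictions of Howard and Godrèche and of Dornic and Godrèche, and sharpens the bounds of Bramson, Cox and Griffeath and of Maillard and Mountford.

## 1 Introduction

The voter model was introduced some fifty years ago in [6] and [11]. Each site $x\in\mathbb Z^d$ holds an opinion $\eta_s(x)\in\{0,1\}$ and, at rate one, copies the opinion of a randomly chosen neighbour. The initial opinions are independent and equal to $1$ with probability $\rho\in(0,1)$. The occupation time of the origin is
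$$T_t=\int_0^t\eta_s(0)\,ds .$$
Cox and Griffeath [8] proved that $T_t/t\to\rho$ almost surely when $d\ge2$. We study the *persistence probability* $P(T_t=0)$, the probability that the origin holds opinion $0$ throughout $[0,t]$.

Persistence is a standard observable of coarsening systems, and it is hard to compute because it depends on the whole history of a site. For $d=1$ it decays polynomially, with an exponent found by Derrida, Hakim and Pasquier [9]. For $d=2$, simulations by Ben-Naim, Frachebourg and Krapivsky [2] indicated decay on the scale $\log^2t$. Howard and Godrèche [12] studied the model with $q$ equally likely opinions by field-theoretic methods. For the probability $\pi_q(t)$ that the origin has not changed its opinion by time $t$, they predicted
$$-\log\pi_q(t)\sim f_2(q)\log^2t,\qquad f_2(q)=\tfrac12(1-q^{-1})+C_2(1-q^{-1})^2+\cdots,\tag{1.1}$$
without evaluating the coefficients beyond the first. Dornic and Godrèche [10] (see also [17, Section 2]) considered *persistent large deviations*. For $\rho=1/2$ they predicted
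$$-\log P(T_s\le\alpha s\text{ for all }s\le t)\sim I(\alpha)\log^2t,\qquad 0<\alpha<\rho,\tag{1.2}$$
with $I(\alpha)$ tending to the persistence constant as $\alpha\downarrow0$.

The best rigorous result known to us identifies the order in (1.1). The lower bound is due to Bramson, Cox and Griffeath, and the upper bound to Maillard and Mountford.

**Theorem 1 ([4], [17]).** *For the nearest-neighbour voter model on $\mathbb Z^2$ there are $C,C'\in(0,\infty)$ such that, for large $t$,*
$$e^{-C\log^2t}\le P(T_t=0)\le e^{-C'\log^2t}.$$

For the probability in (1.2), these papers give a lower bound $e^{-C\log^2t}$ and a polynomial upper bound. We prove that the limits in (1.1) and (1.2) exist and identify them. We also prove the continuity at $\alpha=0$, confirm the coefficient $\frac12$ and compute $C_2$.

Our starting point is the skeleton method of van den Berg, Bolthausen and den Hollander [3], as used by Liu and Vogel [16] for the range of the planar random walk. One observes the process along a coarse grid of times and replaces a microscopic functional by its conditional expectation. A planar hitting estimate evaluates this expectation and produces a factor $2\pi/\log t$. A concentration inequality shows that the replacement is harmless on the large deviation scale. We apply this scheme to the number of disagreeing neighbours, which drives the noise in the voter model. As in Asselah and Schapira [1], we condition on the past of the skeleton and average over translates of the grid.

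Mean-field approximations of the disagreement density appear, on the level of weak convergence, in [7] and [5]. Our use of exponential martingales and tilted dynamics follows Kipnis, Olla and Varadhan [13].

Two further difficulties arise. First, all time scales between $1$ and $t$ contribute, and they must be combined into one self-similar profile. Second, persistence forbids even a single visit of opinion $1$ to the origin, which no macroscopic profile can guarantee. We bridge this gap with a Lyapunov function built from a skeleton whose mesh shrinks near the origin. The killing rate of order $|x|^{-2}\log t$ used there is suggested by the hitting probabilities in [18].

Section 2 states the results and Section 3 proves them. The Appendix analyses the variational problem and proves two technical lemmas. Section 5 lists the notation.

## 2 Main Result and Setting

Let $\mu$ be a probability measure on $\mathbb Z^2\setminus\{0\}$ with the following properties.

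- **Symmetry:** $\mu(x)=\mu(-x)$.
- **Finite range:** the support of $\mu$ is finite.
- **Irreducibility:** the support of $\mu$ generates $\mathbb Z^2$.

In the configuration $\eta$, the site $x$ flips at rate
$$c(x,\eta)=\sum_y\mu(y)\mathbf 1\{\eta(x+y)\ne\eta(x)\}.$$
We write $P,E$ for the process started from the Bernoulli product measure of density $\rho\in(0,1)$, and $E_\eta$ for the process started from $\eta$. Two scales recur:
$$\tau=\log t,\qquad r=r(t)=t/\tau^8 .$$

**Theorem 2.** *For every $\alpha\in[0,\rho]$,*
$$\lim_{t\to\infty}\frac1{\tau^2}\log P(T_s\le\alpha s\text{ for all }s\le t)=-I_\rho(\alpha),$$
*where*
$$I_\rho(\alpha)=\inf_{U\in\Phi_\rho(\alpha)}\mathcal E(U),\qquad \mathcal E(U)=\frac1{64\pi}\int_{\mathbb R^2}\frac{(\Delta U+y\cdot\nabla U)^2}{U(1-U)}\,dy,$$
*with the convention $0/0=0$ and*
$$\Phi_\rho(\alpha)=\big\{U\in C(\mathbb R^2;[0,1]):\ U-\rho\in L^2,\ \Delta U+y\cdot\nabla U\in L^2,\ U(0)\le\alpha\big\}.$$
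*In particular, $\log P(T_t=0)\sim-I_\rho(0)\log^2t$.*

**Remark.**

1. The constant does not depend on $\mu$.
2. By Theorem 3 in the Appendix, $I_\rho$ is finite and continuous on $[0,\rho]$ and positive on $[0,\rho)$, and the minimiser is unique. Together with Theorem 2, this proves (1.2) and the predicted behaviour as $\alpha\downarrow0$.
3. Theorem 3 also gives $I_\rho(0)=\rho/2+C_2\rho^2+o(\rho^2)$ as $\rho\downarrow0$, where
$$C_2=\int_0^\infty\frac{dy}{\cosh(\pi y)\,\big(y^4+\frac92y^2+\frac{49}{16}\big)}\approx0.132.\tag{2.1}$$

Merging all but one of $q$ opinions shows that $\pi_q(t)=qP(T_t=0)$ with $\rho=1-1/q$. Also, let $\mathcal R_t$ be the number of sites whose initial opinion is transmitted to the origin during $[0,t]$. Then $P(T_t=0)=E[(1-\rho)^{\mathcal R_t}]$. This gives the first corollary.

**Corollary 1.** *The limit in (1.1) exists, with $f_2(q)=I_{1-1/q}(0)$. For every $\lambda>0$,*
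$$\lim_{t\to\infty}\tau^{-2}\log E\big[e^{-\lambda\mathcal R_t}\big]=-I_{1-e^{-\lambda}}(0).$$

The proof also describes the conditioned process.

**Corollary 2.** *Given the event in Theorem 2, the averaged density profile $U_t$ defined in (3.10) converges weak-$*$ in $L^\infty$ to the minimiser of $\mathcal E$ on $\Phi_\rho(\alpha)$.*

## 3 Proof of Theorem 2

Section 3.1 contains preliminaries. In Section 3.2 we prove the skeleton approximation, and in Section 3.3 we deduce the upper bound. The lower bound is built from time blocks $[t/L,t]$. Section 3.4 bounds the cost of following a profile on one block, and Section 3.5 shows that keeping the origin at opinion $0$ then costs little more. Section 3.6 joins the blocks.

### 3.1 Duality, entropy and self-similar profiles

Let $\Sigma$ be the covariance matrix of $\mu$. We identify $\mathbb Z^2$ with the lattice $\Sigma^{-1/2}\mathbb Z^2$. Then $\mu$ has identity covariance, and the lattice has $D=\sqrt{\det\Sigma}$ points per unit area. For $y\in\mathbb R^2$, let $\lfloor y\rfloor$ be the lattice point whose cell contains $y$. Brackets $\langle\cdot,\cdot\rangle$ and norms refer to counting measure on the lattice and to Lebesgue measure on $\mathbb R^2$.

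Let $\mathcal A$, $P_s$ and $p_s$ be the generator, semigroup and kernel of the rate-one walk with step law $\mu$. Let $\mathfrak p_s$ be the Brownian kernel. We use the following standard facts [14, Chapter 2]:
$$\|p_s\|_2^2\le\|p_s\|_\infty\le\frac C{1+s},\qquad\sum_x|x|^{2n}p_s(x)\le C_n(1+s)^n,\tag{3.1}$$
and, for $a>0$ and $z\in\mathbb R^2$, as $s\to\infty$,
$$Ds\,p_{as}(\lfloor\sqrt sy\rfloor-\lfloor\sqrt sz\rfloor)\to\mathfrak p_a(y-z)\quad\text{in }L^1(dy)\text{ and }L^2(dy).\tag{3.2}$$

Let $X,Y$ be independent walks with $X_0=0$ and $Y_0\sim\mu$. Let $\mathcal N_s$ be the event that they do not meet during $[0,s]$. The planar non-return estimate [14, Section 4.2], applied to $Y-X$, gives
$$\kappa(s):=P(\mathcal N_s)\sim\frac{2\pi D}{\log s}.\tag{3.3}$$
The following lemma is proved in the Appendix.

**Lemma 1.**

(a) *The total variation distance between $p_s\otimes p_s$ and the law of $(X_s,Y_s)$ given $\mathcal N_s$ tends to $0$ as $s\to\infty$.*

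(b) *For every integer $n\ge0$ and all $s\ge0$,*
$$E\Big[\Big(\frac{|X_s|^2+|Y_s|^2}{1+s}\Big)^n;\mathcal N_s\Big]\le\frac{C_n}{\log(s+2)}.$$

Put $c^-(x,\eta)=\eta(x)c(x,\eta)$. Define $c_s(x,\eta)=E_\eta c(x,\eta_s)$ and $c^-_s(x,\eta)=E_\eta c^-(x,\eta_s)$. Duality with coalescing walks [15, Chapter V] gives
$$c_s^-(x,\eta)=P\big(\mathcal N_s,\ \eta(x+X_s)=1,\ \eta(x+Y_s)=0\big)\tag{3.4}$$
and $c_s(x,\eta)=c^-_s(x,\eta)+c_s^-(x,1-\eta)\le\kappa(s)$. By Lemma 1(a), as $s\to\infty$ and uniformly in $x,\eta$,
$$c_s(x,\eta)=\kappa(s)\big[2P_s\eta(x)(1-P_s\eta(x))+o(1)\big].\tag{3.5}$$

The processes $M_s(x)=\eta_s(x)-\eta_0(x)-\int_0^s\mathcal A\eta_\sigma(x)d\sigma$ are orthogonal martingales in the natural filtration $(\mathcal F_s)$. They have finite variation, and pathwise
$$\eta_s=P_s\eta_0+\int_0^sP_{s-\sigma}\,dM_\sigma .\tag{3.6}$$

We write $\mathrm{Ent}(Q|P)$ for relative entropy and use the inequalities
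$$E_QZ\le\mathrm{Ent}(Q|P)+\log E_Pe^Z,\qquad-\log P(G)\le\frac{\mathrm{Ent}(Q|P)+\log2}{Q(G)}.\tag{3.7}$$

Finally, for $B\in L^2(\mathbb R^2)$ put $B_s(y)=s^{-1}B(y/\sqrt s)$ and
$$U_B=\rho+\int_0^1\mathfrak p_{1-s}*B_s\,ds .$$
Since $\|B_s\|_2=s^{-1/2}\|B\|_2$ and $\|\mathfrak p_s\|_2=Cs^{-1/2}$, the map $B\mapsto U_B-\rho$ is bounded from $L^2$ into $L^2\cap C_0$. By scaling,
$$U_B(\cdot/\sqrt s)=\rho+\int_0^s\mathfrak p_{s-\sigma}*B_\sigma\,d\sigma .$$
Hence $U=U_B$ solves $-\frac12(\Delta U+y\cdot\nabla U)=B$.

This is the only solution with $U-\rho\in L^2$. Indeed, the difference $W$ of two such solutions yields a solution $W(y/\sqrt s)$ of the heat equation that tends to $0$ in $L^2$ as $s\downarrow0$, so $W=0$. Thus $\Phi_\rho(\alpha)$ consists of the $[0,1]$-valued functions $U_B$ with $U_B(0)\le\alpha$, and
$$\mathcal E(U_B)=\frac1{16\pi}\int\frac{B^2}{U_B(1-U_B)}=\frac12\sup_{H\in C_c}\Big\{\langle B,H\rangle-2\pi\int H^2U_B(1-U_B)\Big\}.\tag{3.8}$$
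With $\mathfrak p_0=\delta_0$, a change of variables gives, for $a\ge0$,
$$\mathfrak p_a*U_B(z)=\rho+\langle B,\Gamma_{a,z}\rangle,\qquad\Gamma_{a,z}(y)=\int_1^\infty\mathfrak p_{(1+a)\sigma-1}(y-\sqrt\sigma z)\frac{d\sigma}\sigma,\tag{3.9}$$
and $\Gamma_{a,z}\in L^2$.

### 3.2 Approximation by skeleton

We compare the flip rates with their conditional expectations at the preceding skeleton time.

**Proposition 1.** *Let $0<r\le t$, and let $w(s,x)$ be deterministic with $\|w(s)\|_1\le A$ for all $s$. Put*
$$\zeta(s)=\sum_xw(s,x)\big(c(x,\eta_s)-c_r(x,\eta_{s-r})\big).$$
*Then $\log E\exp\int_r^t\zeta(s)ds\le A^2rt/2$. Consequently, for every law $Q$,*
$$E_Q\int_r^t\zeta(s)\,ds\le A\sqrt{2rt\,\mathrm{Ent}(Q|P)}.$$

*Proof.* Set $\zeta(s)=0$ for $s>t$. For each offset $a\in[0,r)$, the variables $r\zeta(a+ir)$, $i\ge1$, are martingale differences along the skeleton times $a+ir$. They are bounded by $rA$, and at most $t/r$ of them are nonzero. Therefore
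$$E\exp\Big(r\sum_{i\ge1}\zeta(a+ir)\Big)\le\cosh(rA)^{t/r}\le e^{A^2rt/2}.$$
The integral $\int_r^t\zeta$ is the average over $a$ of the exponents on the left, so Jensen's inequality gives the first claim. For the second, apply (3.7) with $\theta w$ in place of $w$ and optimise over $\theta>0$. ∎

We now use this on all dyadic time scales together. Put
$$\omega(s)=\frac{\log(s+e)}{s+e},\qquad\Omega_t=\int_0^t\omega(s)ds\sim\frac{\tau^2}2 .$$
Call a family of deterministic functions $h=h_t(s,x)$, $s\le t$, *tame* if $\sup_s\|h(s)\|_1<\infty$ for each $t$ and
$$\|h(s)\|_2^2\le C\omega(s)\log(s+e)$$
with $C$ independent of $s$ and $t$. Write $\mathcal M(h)=\sum_x\int_0^th(s,x)dM_s(x)$.

For $s\in[2^j,2^{j+1})$ with $j\ge1$, let $r_s=r(2^{j+1})$, and let $r_s=0$ for $s<2$. Given a law $Q$, put
$$u(s,x)=E_Q\eta_s(x),\qquad\bar u(s,\cdot)=P_{r_s}u(s-r_s,\cdot).$$

**Proposition 2.** *Let $Q=Q_t$ be $P$ conditioned on an event of probability at least $e^{-O(\tau^2)}$. For every tame $h$,*
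$$E_Q\mathcal M(h)\le\mathrm{Ent}(Q|P)+\int_0^t\kappa(s)\sum_xh^2\,\bar u(1-\bar u)\,ds+o(\tau^2).$$

*Proof.* Put $z=h(s,x)(1-2\eta_s(x))$. The stochastic exponential
$$\exp\Big(\mathcal M(h)-\int_0^t\sum_xc(x,\eta_s)(e^z-1-z)\,ds\Big)$$
has mean at most one. Since $e^z-1-z\le w:=\frac12h^2e^{|h|}$, inequality (3.7) gives
$$E_Q\mathcal M(h)\le\mathrm{Ent}(Q|P)+E_Q\int_0^t\sum_xw(s,x)c(x,\eta_s)\,ds .$$

The times $s<2$ contribute $O(1)$. On $[2^j,2^{j+1})$ we have $\|w(s)\|_1\le Cj^22^{-j}$ and $r_s\le C2^jj^{-8}$. By Proposition 1, replacing $c(x,\eta_s)$ by $c_{r_s}(x,\eta_{s-r_s})$ on this block costs at most $Cj^{-2}\sqrt{\mathrm{Ent}(Q|P)}$. These errors sum to $O(\tau)$.

By (3.3), (3.5) and Jensen's inequality,
$$E_Qc_{r_s}(x,\eta_{s-r_s})\le\kappa(s)\big[2\bar u(1-\bar u)(s,x)+o(1)\big]$$
as $s\to\infty$, uniformly in $x$ and $t$. The claim follows because $\|h(s)\|_\infty\to0$ and $\kappa(s)\|h(s)\|_2^2\le C\omega(s)$. ∎

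### 3.3 The upper bound

Let $Q=Q_t$ be $P$ conditioned on $\{T_s\le\alpha s\text{ for all }s\le t\}$. Then $\mathrm{Ent}(Q|P)$ is minus the logarithm of the probability in Theorem 2. Define
$$U_t(y)=\frac1{\Omega_t}\int_0^t\omega(s)\,u(s,\lfloor\sqrt sy\rfloor)\,ds.\tag{3.10}$$

**Proposition 3.** *Suppose that, along a sequence $t\to\infty$, we have $\mathrm{Ent}(Q|P)/\Omega_t\to\ell<\infty$ and $U_t\to U$ weak-$*$ in $L^\infty$. Then $U$ has a version in $\Phi_\rho(\alpha)$, and $\mathcal E(U)\le\ell/2$.*

*Proof.* **Step 1: the limiting drift.** For tame $h$, put
$$[h]^2=\limsup\frac1{\Omega_t}\int_0^t\kappa(s)\|h(s)\|_2^2\,ds .$$
Applying Proposition 2 to $\pm\theta h$ and optimising over $\theta$ gives
$$\limsup|E_Q\mathcal M(h)|/\Omega_t\le\sqrt\ell\,[h].\tag{3.11}$$

For $H\in C_c(\mathbb R^2)$, the function $h^H(s,x)=D^{-1}\omega(s)H(x/\sqrt s)$ is tame, and $[h^H]^2=2\pi\|H\|_2^2$ by (3.3). By (3.11) and a diagonal argument, there is $B\in L^2$ such that, along a subsequence,
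$$E_Q\mathcal M(h^H)/\Omega_t\to\langle B,H\rangle\qquad\text{for all }H\in C_c .$$

**Step 2: identification of the profile.** Fix $a\ge0$ and $z\in\mathbb R^2$, and put
$$g(s,x)=\int_s^t\omega(\sigma)\,p_{(1+a)\sigma-s}(x-\lfloor\sqrt\sigma z\rfloor)\,d\sigma .$$
By (3.6) and Fubini's theorem,
$$\int_0^t\omega(\sigma)\big(P_{a\sigma}\eta_\sigma(\lfloor\sqrt\sigma z\rfloor)-\rho\big)d\sigma=\langle g(0),\eta_0-\rho\rangle+\mathcal M(g).\tag{3.12}$$
By (3.1),
$$\|g(s)\|_2\le C\int_s^\infty\frac{\omega(\sigma)\,d\sigma}{\sqrt{1+\sigma-s}}\le\frac{C\log(s+e)}{\sqrt{s+e}},$$
so $g$ is tame. In particular $\|g(0)\|_2\le C$. Hoeffding's lemma and (3.7) then give $E_Q\langle g(0),\eta_0-\rho\rangle=O(\tau)$.

Next,
$$\frac{D\,g(s,\lfloor\sqrt sy\rfloor)}{\omega(s)}=\int_1^{t/s}\frac{\omega(s\sigma)}{\omega(s)}\,Ds\,p_{s((1+a)\sigma-1)}(\lfloor\sqrt sy\rfloor-\lfloor\sqrt{s\sigma}z\rfloor)\,d\sigma .$$
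For $s\ge1$, the $L^2(dy)$ norm of the integrand is at most $C(1+\log\sigma)\sigma^{-1}(\sigma-1)^{-1/2}$. By (3.2) and dominated convergence, the integral tends to $\Gamma_{a,z}$ in $L^2$ as $s$ and $t/s$ tend to infinity.

For fixed $n$, the times $s\le n$ and $s\ge t/n$ have $\omega$-mass $O(\tau)=o(\Omega_t)$. Hence $[g-h^H]^2=2\pi\|\Gamma_{a,z}-H\|_2^2$ for every $H\in C_c$. Letting $H\to\Gamma_{a,z}$ and using (3.11) and (3.9), we get
$$E_Q\mathcal M(g)/\Omega_t\to\mathfrak p_a*U_B(z)-\rho .$$

Now take $Q$-expectations in (3.12) and divide by $\Omega_t$. For $a>0$, the left side tends to $\mathfrak p_a*U(z)-\rho$ by (3.2). Therefore $U=U_B$ almost everywhere. For $a=0$ and $z=0$, we obtain
$$U_B(0)=\lim\frac1{\Omega_t}E_Q\int_0^t\omega(s)\eta_s(0)\,ds .$$
Since $\omega$ is decreasing, $Q$-almost surely
$$\int_0^t\omega(s)(\eta_s(0)-\alpha)ds=\omega(t)(T_t-\alpha t)-\int_0^t\omega'(s)(T_s-\alpha s)ds\le0 .$$
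Thus $U_B\in\Phi_\rho(\alpha)$.

**Step 3: the cost.** Define $\bar U_t$ as in (3.10), with $\bar u$ in place of $u$. We claim that $\bar U_t\to U$ weak-$*$. For $\chi\in C^1_c$, let $G(s)=\int\chi(y)u(s,\lfloor\sqrt sy\rfloor)dy$. Moving $P_{r_s}$ onto $\chi$ shows that the corresponding integral of $\bar u$ equals $G(s-r_s)+o(1)$ as $s\to\infty$. The function $G$ is bounded, and $r_s=o(s)$ is constant on dyadic blocks. So the time shift changes the $\omega$-average by $o(1)$, which proves the claim.

By (3.3), Jensen's inequality in $s$, and weak lower semicontinuity of $V\mapsto\int H^2V^2$,
$$\limsup\frac1{\Omega_t}\int_0^t\kappa(s)\sum_x(h^H)^2\bar u(1-\bar u)\,ds\le2\pi\int H^2U(1-U).$$
Proposition 2 now gives $\langle B,H\rangle-2\pi\int H^2U(1-U)\le\ell$ for all $H\in C_c$. The result follows from (3.8). ∎

### 3.4 Following a prescribed profile

For $b\in C([0,1];L^2(\mathbb R^2))$, put
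$$u_b(s)=\rho+\int_0^s\mathfrak p_{s-\sigma}*b(\sigma)\,d\sigma .$$
If $0\le u_b\le1$, put
$$J(b)=\frac1{8\pi}\int_0^1\!\!\int_{\mathbb R^2}\frac{b^2}{u_b(1-u_b)}\,dy\,ds .$$
Call $b$ *regular* if it is continuous with compact support and $u_b$ takes values in a compact subset of $(0,1)$.

**Proposition 4.** *Let $b$ be regular and $v(s,x)=u_b(s/t,x/\sqrt t)$. There are laws $Q_t^b$ such that $\mathrm{Ent}(Q^b_t|P)=(J(b)+o(1))\tau$ and*
$$\sup_xE_{Q_t^b}\sup_{s\le t}\Big|\int_0^s(\eta_\sigma(x)-v(\sigma,x))\,d\sigma\Big|=o(t).$$

*Proof.* Write $\kappa=\kappa(r)\sim2\pi D/\tau$, and define $h$ by
$$2\kappa\,h\,v(1-v)=t^{-1}b(s/t,x/\sqrt t).$$
Then $h$ has finite support in $x$, and $\|h\|_\infty=O(\tau/t)$. Let $Q=Q^b_t$ have the same initial law as $P$ and flip rates $c(x,\eta)e^{h(s,x)(1-2\eta(x))}$. For $s\ge r$, put $\hat\eta_s=P_r\eta_{s-r}$.

**Step 1: one skeleton step.** Let $f(\eta)$ be $c(x,\eta)$ or $\eta(x)$, and let $\eta^z$ denote $\eta$ flipped at $z$. By duality,
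$$\sum_z|E_{\eta^z}f(\eta_\sigma)-E_\eta f(\eta_\sigma)|\le2 .$$
By Duhamel's formula, the tilt changes the conditional mean of $f$ over a time at most $r$ by $O(r\|h\|_\infty)=O(\tau^{-7})$. With (3.5), this gives, uniformly in $x$ and $s\in[r,t]$,
$$\begin{aligned}E_Q[c(x,\eta_s)|\mathcal F_{s-r}]&=\kappa\big[2\hat\eta_s(1-\hat\eta_s)(x)+o(1)\big],\\ E_Q[\eta_s(x)|\mathcal F_{s-r}]&=\hat\eta_s(x)+o(1).\end{aligned}\tag{3.13}$$
It also gives $E_Qc(x,\eta_s)\le2\kappa(s\wedge r)$ for all $s\le t$.

**Step 2: the local density.** Let $M^Q(x)$ be the compensated version of $M(x)$ under $Q$. By (3.6),
$$\hat\eta_s=P_s\eta_0+\int_0^{s-r}P_{s-\sigma}\,dM^Q_\sigma+\int_0^{s-r}P_{s-\sigma}\big[(h+O(h^2))\,c(\cdot,\eta_\sigma)\big]d\sigma .$$
At each site, the first term has mean $\rho$ and variance $O(1/r)$. By (3.1), the second has variance at most
$$C\int_0^{s-r}\frac{\kappa(\sigma\wedge r)}{s-\sigma}d\sigma\le\frac Cr\int_0^r\kappa(\sigma)d\sigma+C\kappa\log\frac tr=o(1).$$

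In the third term, the error $O(h^2)$ contributes $o(1)$, as does any time interval of length $r$. We replace $c(\cdot,\eta_\sigma)$ by its conditional mean given $\mathcal F_{\sigma-r}$. The errors at times more than $r$ apart are orthogonal, so the total error has second moment at most $2rt\|h\|_\infty^2=o(1)$.

Since $b$ is bounded and uniformly continuous, the central limit theorem gives, uniformly,
$$v(s)=\rho+\int_0^sP_{s-\sigma}[2\kappa hv(1-v)]\,d\sigma+o(1).$$
Put $\xi(s)=\sup_xE_Q|\hat\eta_s(x)-v(s,x)|$. Subtracting the two expansions and using (3.13), we obtain
$$\xi(s)\le o(1)+\frac Ct\int_r^s\xi(\sigma)\,d\sigma .$$
By Gronwall's lemma, $\sup_{r\le s\le t}\xi(s)\to0$.

**Step 3: conclusion.** By (3.13), $E_Qc(x,\eta_s)=\kappa[2v(1-v)+o(1)]$ for $s\ge r$. The times $s<r$ are negligible because $r\sup_s\|h(s)\|_2^2\to0$. Therefore
$$\mathrm{Ent}(Q|P)=\big(\tfrac12+o(1)\big)\int_0^t\sum_xh^2E_Qc(x,\eta_s)\,ds=(J(b)+o(1))\tau .$$
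The orthogonality argument of Step 2, now applied to $\eta_\sigma(x)$, gives $E_Q|\int_0^s(\eta_\sigma(x)-v(\sigma,x))d\sigma|=o(t)$ uniformly in $s$ and $x$. The integral is Lipschitz in $s$, so the supremum over $s$ may be moved inside the expectation. ∎

**Lemma 2.** *Let $U\in\Phi_\rho(\alpha)$ with $\mathcal E(U)<\infty$. There is $C_U<\infty$ with the following property. For all $L\ge2$ and $\varepsilon>0$, some regular $b$ satisfies*
$$J(b)\le J_L:=2\mathcal E(U)\log L+C_U,\qquad\sup_{1/(2L)\le s\le1}\ \sup_y|u_b(s,y)-U(y/\sqrt s)|\le\varepsilon .$$

*Proof.* Write $U=U_B$ and $U^s=U(\cdot/\sqrt s)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$. Since $1-\chi\ge0$ has a bounded second derivative, $(\chi')^2\le C(1-\chi)$. Put
$$b_0(s)=\chi(Ls)B_s+L\chi'(Ls)(U^s-\rho),$$
so that $u_{b_0}(s)=\rho+\chi(Ls)(U^s-\rho)$. By concavity of $u(1-u)$ and the Cauchy–Schwarz inequality,
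$$\frac{b_0^2}{u_{b_0}(1-u_{b_0})}\le\frac{\chi(Ls)B_s^2}{U^s(1-U^s)}+\frac{CL^2(U^s-\rho)^2}{\rho(1-\rho)}\mathbf 1\{s\le1/(2L)\}.$$
Integrating gives $J(b_0)\le2\mathcal E(U)\log(4L)+C\|U-\rho\|_2^2$.

Replace $b_0$ by $(1-\varepsilon')b_0$ with $\varepsilon'$ small. By convexity this does not increase $J$, and the profile now stays away from $0$ and $1$. Then approximate in $C([0,1];L^2)$ by a continuous function of compact support. Since $\|u_b-u_{b'}\|_\infty\le C\sup_s\|b(s)-b'(s)\|_2$, both the profile and $J$ change arbitrarily little. ∎

### 3.5 From low density to persistence

Fix $L\ge2$ and $\delta\in(0,1)$. Put $t_0=t/L$, $R=\delta\sqrt t$, and
$$m(s,x)=\big(|x|^2+(t_0-s)_++\sqrt t\,\big)^{1/2},\qquad\varphi=\frac{R^4}{m^6},\qquad\Psi(x)=\frac{R^4}{(R^2+|x|^2)^4}.$$
The function $m$ is $1$-Lipschitz in $x$, and $|\partial_sm^2|\le1$. Let $\mathcal G$ be the generator of the voter model. In this subsection, the constants $C,C_0,C_1,c_1$ depend only on $\mu$.

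**Lemma 3.** *There are $K,\gamma>0$, depending only on $\mu$, such that the following holds for large $t$, with $k=K\tau\min(m^{-2},\varphi)$. There is a function $F(s,\eta)$, Lipschitz in $s$ and continuous in $\eta$, with these properties.*

(a) *$F(s,0)=0$, and changing $\eta(z)$ from $0$ to $1$ increases $F$ by an amount between $\frac12\varphi(s,z)$ and $\frac32\varphi(s,z)$.*

(b) *If $F(s,\eta)\le\gamma$, then*
$$(\partial_s+\mathcal G)F\le\frac14\sum_xk\varphi\,c^-(x,\eta)+C\langle\Psi,\eta\rangle .$$

*Proof.* We suppress $s$ from the notation. Put $\psi=k\varphi/4$. As functions of $m$, $\psi m^8$ is nonincreasing and $\psi m^{12}$ is nondecreasing. Moreover $\psi\le\frac14K\tau\varphi m^{-2}$, with equality when $m\le R$.

For $\varepsilon\in(0,1/24]$, define
$$F=\langle\varphi,\eta\rangle-\mathcal C,\qquad\mathcal C=\sum_x\psi(x)\int_0^\infty\Big(1-\frac\sigma{\varepsilon m(x)^2}\Big)_+c^-_\sigma(x,\eta)\,d\sigma .$$
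Since $\mathcal Gc^-_\sigma=\partial_\sigma c^-_\sigma$, integration by parts gives
$$\mathcal G\mathcal C=S-\sum_x\psi\,c^-(x,\eta),\qquad S=\sum_x\frac{\psi(x)}{\varepsilon m(x)^2}\int_0^{\varepsilon m(x)^2}c_\sigma^-(x,\eta)\,d\sigma.\tag{3.14}$$
Thus $\mathcal C$ exchanges $c^-(x,\eta)$ for its conditional mean over a skeleton step of length $\varepsilon m(x)^2$.

**Step 1: the correction is small.** Let $n_\sigma(y)=P(\mathcal N_\sigma,\ y\in\{X_\sigma,Y_\sigma\})$. We claim that, for $i\in\{0,2\}$ and large $t$,
$$\sum_x\frac{\psi(x)}{m(x)^i}\int_0^{\varepsilon m(x)^2}n_\sigma(z-x)\,d\sigma\le C_1\varepsilon K\frac{\varphi(z)}{m(z)^i}.\tag{3.15}$$

Split the sum into the shells $2^j\le m(x)/m(z)<2^{j+1}$, $j\in\mathbb Z$. On shell $j$ we have $\sigma\le\sigma_j:=\varepsilon4^{j+1}m(z)^2$. If the shell is nonempty, then $\sigma_j\ge\varepsilon\sqrt t$, and so
$$\int_0^{\sigma_j}\frac{d\sigma}{\log(\sigma+2)}\le\frac{C\sigma_j}\tau .$$

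- For $j\ge-2$, the weight $\psi m^{-i}$ at $x$ is at most $C2^{-8j}$ times its value at $z$. Also $\sum_xn_\sigma(z-x)\le C/\log(\sigma+2)$.
- For $j\le-3$, the ratio of the weights is at most $2^{-14j}$. Here $|x-z|\ge m(z)/2$ and $1+\sigma\le C4^jm(z)^2$. By Lemma 1(b) with $n=7$, the sum of $n_\sigma(z-x)$ over the shell is at most $C2^{14j}/\log(\sigma+2)$.

In both cases the shell contributes at most $C4^{-|j|}\varepsilon\psi(z)m(z)^{2-i}/\tau$. Summing over $j$ proves (3.15).

By (3.4), flipping $\eta(z)$ changes $c_\sigma^-(x,\eta)$ by at most $n_\sigma(z-x)$. Also $c^-_\sigma(x,\eta)\le\sum_z\eta(z)n_\sigma(z-x)$. The $s$-derivative of $\psi\,(1-\sigma/(\varepsilon m^2))_+$ is bounded in absolute value by $7\psi m^{-2}\mathbf 1\{\sigma\le\varepsilon m^2\}$. Hence, if
$$7C_1\varepsilon K\le1,\tag{3.16}$$
then (3.15) gives part (a), together with $|\partial_s\mathcal C|\le\langle\varphi m^{-2},\eta\rangle$. In particular, $F\ge\frac12\langle\varphi,\eta\rangle$.

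**Step 2: a lower bound on $S$.** Insert (3.4) into $S$ and put $z=x+X_\sigma$. Keep only the terms with
$$m(z)\le R,\qquad|X_\sigma|\le m(z)/2,\qquad\varepsilon m(z)^2/8\le\sigma\le\varepsilon m(z)^2/4 .$$
For these terms $\frac12\le m(x)/m(z)\le\frac32$. Therefore
$$S\ge\frac1C\sum_{z:\,m(z)\le R}\eta(z)\psi(z)\inf_\sigma P\big(\mathcal N_\sigma,\ |X_\sigma|\le m(z)/2,\ \eta(z+Y_\sigma-X_\sigma)=0\big),$$
where the infimum is over the stated range of $\sigma$.

Let $(X',Y')$ have law $p_\sigma\otimes p_\sigma$. By Chebyshev's inequality, the probability that $|X'|$ or $|Y'-X'|$ exceeds $m(z)/2$ is at most $6\varepsilon\le\frac14$. If $|y-z|\le m(z)/2$, then $\varphi(y)\ge C^{-1}m(z)^{-2}$, because $m(z)\le R$. So (3.1) gives
$$P\big(|Y'-X'|\le m(z)/2,\ \eta(z+Y'-X')=1\big)\le\frac C\varepsilon\langle\varphi,\eta\rangle\le\frac{2C}\varepsilon F .$$

Choose $\gamma=\varepsilon/(8C)$, so that this is at most $\frac14$ when $F\le\gamma$. Since $\varepsilon\sqrt t/8\le\sigma\le t$, Lemma 1(a) shows that the infimum above is at least $\kappa(t)/4$ for large $t$. By (3.3),
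$$S\ge c_1K\sum_{z:\,m(z)\le R}\varphi(z)m(z)^{-2}\eta(z),$$
with $c_1>0$ independent of $K$ and $\varepsilon$.

**Step 3: choice of constants.** Taylor's formula gives $(\partial_s+\mathcal A)\varphi\le C_0\varphi m^{-2}$. By (3.14) and the previous steps, if $F\le\gamma$ then
$$(\partial_s+\mathcal G)F\le\sum_x\psi c^-+(C_0+1)\sum_z\varphi m^{-2}\eta-c_1K\sum_{z:\,m\le R}\varphi m^{-2}\eta .$$
Take $K=(C_0+1)/c_1$, and then $\varepsilon$ satisfying (3.16). Part (b) follows because $\varphi m^{-2}\le16\Psi$ where $m>R$. ∎

**Proposition 5.** *Let $U\in\Phi_\rho(0)$ be radial with $\mathcal E(U)<\infty$. For every $L\ge2$ and all large $t$,*
$$P(T_t-T_{t/L}=0)\ge e^{-(J_L+3)\tau}.$$

*Proof.* Put $G=\{T_t-T_{t_0}=0\}$ and
$$Z=\int_{t_0/2}^t\langle\Psi,\eta_s\rangle\,ds .$$
Let $N$ be a large constant, to be chosen depending only on $J_L$ and $\mu$.

**Step 1: a soft constraint.** For regular $b$, Proposition 4 and $\|\Psi\|_1=O(1/t)$ give
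$$E_{Q^b_t}Z\to\frac D{\delta^2}\int_{1/(2L)}^1\int\frac{u_b(s,\delta y)}{(1+|y|^2)^4}\,dy\,ds .$$
By Lemma 4 in the Appendix, $U(y)=o(|y|^2)$ as $y\to0$. In particular, $U(y)/|y|^2$ is bounded. If $u_b(s,\delta y)$ is replaced by $U(\delta y/\sqrt s)$, the right side therefore tends to $0$ as $\delta\downarrow0$, by dominated convergence.

Fix $\delta$ so that this expression is below $1/(2N)$ and $L^2\delta^4\le1/N$. Then use Lemma 2 to choose $b$ with $J(b)\le J_L$ and $\lim E_{Q_t^b}Z<1/N$. By (3.7), for large $t$,
$$W:=Ee^{-N\tau Z}\ge e^{-(J_L+2)\tau}.\tag{3.17}$$

**Step 2: two changes of measure.** Define $Q$ by $dQ/dP=e^{-N\tau Z}/W$. For $s\in[t_0/2,t]$, put
$$W(s,\eta)=E_\eta\exp\Big(-N\tau\int_0^{t-s}\langle\Psi,\eta_\sigma\rangle d\sigma\Big).$$
For fixed $t$, this function is bounded away from zero, and by duality its single-site oscillations are summable. The density martingale of $Q$ jumps by the factor $W(s,\eta^x)/W(s,\eta)$ when $x$ flips. By Girsanov's theorem, the flip rates under $Q$ are
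$$c(x,\eta)\,\frac{W(s,\eta^x)}{W(s,\eta)} .$$

The voter model is attractive, so $W(s,\cdot)$ is decreasing. Hence, compared with $P$, flips $1\to0$ are faster under $Q$ and flips $0\to1$ are slower. Since $F$ is increasing, its drift under $Q$ is at most $(\partial_s+\mathcal G)F$.

Let $\theta=t\wedge\inf\{s\ge t_0/2:F(s,\eta_s)>\gamma\}$. Define $Q'$ from $Q$ by adding $k(s,x)c^-(x,\eta)$ to the flip rate at each $x$ during $[t_0/2,\theta]$. The total added rate is bounded, and the $Q$-rate at $x$ is at least $c^-(x,\eta)$. So $Q'\ll Q$. Using $(1+z)\log(1+z)-z\le z^2/2$ for $z\ge0$, and $k\le K\tau\varphi$, we get
$$\mathrm{Ent}(Q'|Q)\le\frac12E_{Q'}\int_{t_0/2}^\theta\sum_xk^2c^-\,ds\le\frac{K\tau}2E_{Q'}\int_{t_0/2}^\theta\sum_xk\varphi c^-\,ds.\tag{3.18}$$

**Step 3: the Lyapunov estimate.** By Lemma 3(a), the added flips lower the drift of $F$ by at least $\frac12\sum_xk\varphi c^-$. Moreover,
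$$F(t_0/2,\cdot)\le\tfrac32\|\varphi(t_0/2)\|_1\le CR^4/t_0^2=CL^2\delta^4\le C/N .$$
Put $\beta=1/N+E_{Q'}Z$. Lemma 3(b) and Dynkin's formula give
$$E_{Q'}F(\theta,\eta_\theta)+\frac14E_{Q'}\int_{t_0/2}^\theta\sum_xk\varphi c^-\,ds\le C\beta .$$

For $s\ge t_0$ we have $\varphi(s,0)=\delta^4\sqrt t$, which exceeds $2\gamma$ for large $t$. So $\eta_s(0)=1$ forces $F(s,\eta_s)>\gamma$, and hence $F(\theta,\eta_\theta)\ge\gamma$ on $G^c$. By Markov's inequality and (3.18), after enlarging $C$,
$$Q'(G^c)\le C\beta,\qquad\mathrm{Ent}(Q'|Q)\le C\beta\tau.\tag{3.19}$$

**Step 4: conclusion.** We have
$$0\le\mathrm{Ent}(Q'|P)=\mathrm{Ent}(Q'|Q)-N\tau E_{Q'}Z-\log W .$$
With (3.17) and (3.19), this gives $N\beta\le C\beta+J_L+3$. Choose $N$ so large that this forces $C\beta\le\frac14$. Then (3.7) and (3.19) yield
$$-\log Q(G)\le\tfrac43\big(\tfrac14\tau+\log2\big)\le\tau .$$
Finally, $P(G)\ge E[e^{-N\tau Z};G]=W\,Q(G)$, and (3.17) completes the proof. ∎

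### 3.6 Proof of Theorem 2

**Upper bound.** The functions $U_t$ take values in $[0,1]$, so they are weak-$*$ sequentially precompact. Since $\Omega_t\sim\tau^2/2$, Proposition 3 gives
$$\liminf_{t\to\infty}-\tau^{-2}\log P(T_s\le\alpha s\text{ for all }s\le t)\ge I_\rho(\alpha).$$

**Lower bound.** Fix $L\ge2$. We define an event $G_t$ on the block $[t/L,t]$.

If $\alpha=0$, let $U$ be the radial minimiser given by Theorem 3(1), and put $G_t=\{T_t-T_{t/L}=0\}$.

If $\alpha>0$, take $0<\alpha'<\alpha$, put $\varepsilon=(\alpha-\alpha')/3$, and let $U$ be the minimiser in $\Phi_\rho(\alpha')$. Put
$$G_t=\big\{T_s-T_{t/L}\le(\alpha'+\varepsilon)(s-t/L)+\varepsilon t/L\ \text{ for all }s\in[t/L,t]\big\}.$$

In both cases $P(G_t)\ge t^{-(J_L+3)}$ for large $t$. For $\alpha=0$ this is Proposition 5. For $\alpha>0$, Lemma 2 and Proposition 4 provide $b$ with $J(b)\le J_L$ and $Q_t^b(G_t)\to1$, and we apply (3.7).

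Let $n=\lceil\tau/\log L\rceil$. On the event $\{T_1=0\}\cap\bigcap_{i=1}^nG_{L^i}$ we have $T_s\le\alpha s$ for all $s\le t$. This is clear for $\alpha=0$. For $\alpha>0$ and $s\in[L^{i-1},L^i]$, it follows from
$$T_s\le(\alpha'+\varepsilon)s+\varepsilon(1+L+\dots+L^{i-1})\le\alpha s .$$

We now use Harris' inequality [15, Theorem II.2.14 and Corollary II.2.21]. It states that, for an attractive spin system started from a product measure, $(\eta_{s_1},\dots,\eta_{s_j})$ has positive correlations. By Riemann sum approximation it applies to the decreasing events above, each of which has positive probability. Therefore
$$-\log P(T_s\le\alpha s\text{ for all }s\le t)\le O(1)+(J_L+3)\sum_{i=1}^ni\log L=\Big(\mathcal E(U)+\frac{C_U+3}{2\log L}+o(1)\Big)\tau^2 .$$
Let $L\to\infty$. If $\alpha>0$, also let $\alpha'\uparrow\alpha$ and use the continuity of $I_\rho$. This proves Theorem 2. ∎

By Theorem 2 and Proposition 3, every weak-$*$ limit point of $U_t$ is a minimiser. Corollary 2 follows from uniqueness of the minimiser.

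## 4 Appendix

### 4.1 Properties of the rate function

**Theorem 3.**

1. *For each $\alpha\in[0,\rho]$, $\mathcal E$ has a unique minimiser on $\Phi_\rho(\alpha)$, and it is radial.*
2. *$I_\rho$ is finite, convex and continuous on $[0,\rho]$, and it vanishes only at $\rho$.*
3. *With $C_2$ as in (2.1),*
$$\frac\rho2\le I_\rho(0)\le\frac\rho2+\frac{C_2\rho^2}{1-\rho},$$
*and $I_\rho(0)=\rho/2+C_2\rho^2+o(\rho^2)$ as $\rho\downarrow0$.*

*Proof of (1) and (2).* The function $\rho(1-e^{-|y|^4})$ lies in $\Phi_\rho(0)$ and has finite energy, so $I_\rho$ is finite. The constant function $\rho$ gives $I_\rho(\rho)=0$. We have $\|B\|_2^2\le4\pi\mathcal E(U_B)$, and $\rho-\alpha\le C\|B\|_2$ on $\Phi_\rho(\alpha)$. Hence $I_\rho(\alpha)>0$ for $\alpha<\rho$.

If $\mathcal E(U_{B_n})$ is bounded, a subsequence of $B_n$ converges weakly to some $B$. Then $U_{B_n}\to U_B$ pointwise by (3.9), and $\mathcal E(U_B)\le\liminf\mathcal E(U_{B_n})$ by (3.8). So minimisers exist and $I_\rho$ is lower semicontinuous.

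Let $(\bar U,\bar B)$ be the midpoint of two pairs $(U_1,B_1)$ and $(U_2,B_2)$ of finite energy, and put $m_i=U_i(1-U_i)$. Then
$$\frac{\bar B^2}{\bar U(1-\bar U)}\le\frac{2\bar B^2}{m_1+m_2}\le\frac12\Big(\frac{B_1^2}{m_1}+\frac{B_2^2}{m_2}\Big).$$
Suppose equality holds throughout. Where $\bar B=0$, it forces $B_1=B_2=0$. Where $\bar B\ne0$, the first equality forces $U_1=U_2$, and the second then forces $B_1=B_2$. So the minimiser is unique, and it is radial by rotation invariance. The inequality also shows that $I_\rho$ is convex. A finite, convex, lower semicontinuous function on a compact interval is continuous.

*Proof of (3).* View radial functions as functions of $w=|y|^2/2$, and put $\mathcal DU=wU''+(1+w)U'$. Then $B=-\mathcal DU$ and
$$\mathcal E(U)=\frac18\int_0^\infty(\mathcal DU)^2\Big(\frac1U+\frac1{1-U}\Big)dw .$$
Let $U\in\Phi_\rho(0)$ be radial with finite energy. We have the identity
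$$\frac{(\mathcal DU)^2}U=\frac{(\mathcal DU-2U/w)^2}U+4\Big(U'+\frac Uw+U\Big)' .$$
The last bracket tends to $0$ at $w=0$ by Lemma 4, and to $\rho$ along a sequence $w\to\infty$. Hence
$$\mathcal E(U)=\frac\rho2+\frac18\int_0^\infty\frac{(\mathcal DU-2U/w)^2}U\,dw+\frac18\int_0^\infty\frac{(\mathcal DU)^2}{1-U}\,dw.\tag{4.1}$$
This gives the lower bound.

Put $a=\sqrt2$. The substitution $V=w^af$ turns $\mathcal DV=2V/w$ into Kummer's equation $wf''+(2a+1+w)f'+af=0$. So the unique solution with $V(0)=0$ and $V(\infty)=1$ is
$$V(w)=\frac1{\Gamma(a)}\int_0^wx^{a-1}(1-x/w)^ae^{-x}\,dx .$$
It satisfies $0\le V\le1$, $V=O(w^a)$ and $1-V=O(1/w)$. Taking $U=\rho V$ in (4.1) gives the upper bound, with $C_2=\frac12\int_0^\infty V^2w^{-2}dw$.

To see that this agrees with (2.1), compute
$$\int_0^\infty V(w)w^{-s-1}dw=\frac{a\,\Gamma(s)\Gamma(a-s)}{\Gamma(a+1+s)},\qquad0<\operatorname{Re}s<a .$$
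At $s=\frac12+iy$, the squared modulus of the right side is
$$\frac{2\pi}{\cosh(\pi y)\,\big((a+\frac12)^2+y^2\big)\big((a-\frac12)^2+y^2\big)} .$$
Plancherel's theorem for the Mellin transform now gives (2.1).

Finally, write the minimiser as $\rho V_\rho$ and let $\rho\downarrow0$. By (4.1) and the upper bound,
$$\int(\mathcal DV_\rho)^2dw=O(1),\qquad\int\frac{(\mathcal DV_\rho-2V_\rho/w)^2}{V_\rho}dw=O(\rho).$$
Along subsequences, $\mathcal DV_\rho$ converges weakly in $L^2$. By (3.9), $V_\rho$ then converges boundedly and pointwise to a continuous function $V_0$ with $V_0(0)=0$ and $V_0(\infty)=1$. The second estimate gives $\mathcal DV_0=2V_0/w$, so $V_0=V$. By (4.1) and weak lower semicontinuity,
$$\liminf_{\rho\downarrow0}\frac{I_\rho(0)-\rho/2}{\rho^2}\ge\frac18\int(\mathcal DV)^2dw=C_2 .\qquad∎$$

### 4.2 Technical supplement

**Lemma 4.** *Let $U\in\Phi_\rho(0)$ be radial with $\mathcal E(U)<\infty$. Then $U(y)=o(|y|^2)$ and $\nabla U(y)=o(|y|)$ as $y\to0$.*

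*Proof.* Write $U=U_B$. Then $\nabla\cdot(e^{|y|^2/2}\nabla U)=-2e^{|y|^2/2}B$, and $U\in H^2_{\rm loc}$ by elliptic regularity. Put
$$S_\delta=\max_{|y|\le\delta}U,\qquad E_\delta=\int_{|y|\le\delta}\frac{B^2}U .$$
Then $E_\delta\to0$ as $\delta\downarrow0$. For $0<|y|\le\delta\le1$, the divergence theorem and the Cauchy–Schwarz inequality give
$$|\nabla U(y)|\le\frac C{|y|}\int_{|z|\le|y|}|B(z)|\,dz\le C\sqrt{E_\delta S_\delta}.$$
Since $U(0)=0$, it follows that $S_\delta\le C\delta\sqrt{E_\delta S_\delta}$. Thus $S_\delta\le C\delta^2E_\delta$, and both claims follow. ∎

*Proof of Lemma 1.* (b) The cases $n=0$ and $s\le1$ follow from (3.3) and (3.1). Otherwise, use $\mathcal N_s\subset\mathcal N_{\sqrt s}$ and split both walks at time $\sqrt s$. By (3.1), the positions at that time contribute $O(s^{-n/2})$. The later increments are independent of $\mathcal N_{\sqrt s}$, so they contribute $O(\kappa(\sqrt s))$.

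(a) Let $s'=s/\log s$. Then $\mathcal N_s\subset\mathcal N_{s'}$, and $\kappa(s)/\kappa(s')\to1$ by (3.3). So we may condition on $\mathcal N_{s'}$ instead. By (b), the positions at time $s'$ are then $o(\sqrt s)$ in probability. The later increments are independent of the conditioning and have law $p_{s-s'}\otimes p_{s-s'}$. By the local central limit theorem, $\|p_{s-s'}(\cdot-x)-p_s\|_1\to0$ whenever $x=o(\sqrt s)$. This proves the claim. ∎

## 5 Notation Glossary

### 5.1 Scales and weights

1. $\tau=\log t$, and $r=t/\tau^8$ is the mesh of the skeleton.
2. $\omega(s)=\log(s+e)/(s+e)$ weights the time scales, and $\Omega_t=\int_0^t\omega$.
3. $D=\sqrt{\det\Sigma}$ is the density of the normalised lattice.
4. $L$ is the ratio of the endpoints of a time block. The weights $m,\varphi,\Psi,k$ are defined in Section 3.5.

### 5.2 Kernels and rates

1. $p_s,P_s,\mathcal A$ belong to the random walk, $\mathfrak p_s$ to Brownian motion, and $\mathcal G$ to the voter model.
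2. $\kappa(s)=P(\mathcal N_s)$ is the non-meeting probability of two dual walks.
3. $c$ is the flip rate and $c^-$ the rate of flips $1\to0$. Their means after time $s$ are $c_s$ and $c^-_s$.

### 5.3 Profiles

1. $U_B$ is the self-similar profile with source $B$, and $\mathcal E(U_B)$ is its cost.
2. $u_b$ is the profile on $[0,1]$ with source $b$, and $J(b)$ is its cost.
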